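\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Existence and non-existence of curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every properly embedded line in a complete Riemannian surface can be evolved by curve shortening flow if and only if the surface does not allow blooming at infinity. There is no assumption on curvature, on topology, or on the ends of the curve. The solution we construct stays smooth and embedded until it has left every compact set. We rule out blooming, in every dimension, under a sharp condition on volume growth and under parabolicity. Finally, we give a strictly convex surface which does not allow blooming, but on which a non-static solution starts from a geodesic.
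\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^2,g)$ be a complete, connected, non-compact Riemannian surface. A family of embeddings $\gamma(\cdot,t):\R\to M$ moves by curve shortening flow (CSF) when its normal velocity equals its geodesic curvature,
\begin{equation}\label{csf}
\langle\partial_t\gamma,\nu\rangle=\kappa .
\end{equation}
By a \emph{proper curve} we mean a smooth proper embedding $\R\to M$, or its image. We ask on which surfaces every proper curve is the initial curve of a solution.

Closed curves can always be flowed, and their fate is described by Gage--Hamilton \cite{GH} and Grayson \cite{Gra}. Ecker and Huisken \cite{EH} treated entire graphs in Euclidean space. In the flat plane, Chou and Zhu \cite{CZ} obtained an immortal solution from any proper curve with infinite area on both sides. Peachey \cite{Pea} records existence in a general ambient surface as an open problem. He also identified the following class of solutions, which prevents a parameterisation from hiding part of the initial curve at infinity.

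\begin{defn}[Uniformly proper solutions \cite{Pea}]\label{def proper}
A continuous proper map $\gamma:\R\times[0,T]\to M$ is a uniformly proper solution to CSF if $\gamma(\cdot,t)$ is a proper curve for each $t>0$, and $\gamma$ is a smooth solution of \eqref{csf} for $0<t<T$.
\end{defn}

Ilmanen observed that very negative curvature can make curves arrive from infinity in finite time \cite[Remark 3.6]{Ilm94}. Peachey used this \emph{blooming} to construct two solutions with the same initial curve.

\begin{eg}\label{ex}
For a complete metric $dr^2+e^{2\phi(r)}d\theta^2$ on the plane, the radius of a circle about the origin satisfies $\dot R=-\phi'(R)$. In \cite{Pea}, such a metric is said to allow blooming if this equation has a solution with $R(t)\to\infty$ as $t\searrow0$. This happens exactly when $\phi'$ is eventually positive and $\int^\infty dr/\phi'<\infty$. All large circles are then driven into one compact set at once. One may suspect that the same happens to the infinitely many turns of a tight spiral.
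\end{eg}

The following definition needs no symmetry. Comparison with circles shows that it agrees with Peachey's in example \ref{ex}.

\begin{defn}[Blooming at infinity]\label{def bloom}
The surface $(M,g)$ allows blooming at infinity if there are a compact set $K$, a time $T<\infty$, and a sequence of smooth embedded closed curves leaving every compact set, such that the CSF of each of these curves meets $K$ by time $T$.
\end{defn}

Our main result is that blooming is exactly the obstruction to existence.

\begin{thm}\label{main}
Let $(M^2,g)$ be a complete, connected, non-compact Riemannian surface.
\begin{enumerate}
\item[(a)] Suppose that $M$ does not allow blooming at infinity. Then for every proper curve $\gamma_0$ there are $T\in(0,\infty]$ and a smooth map $\gamma:\R\times[0,T)\to M$ with $\gamma(\cdot,0)=\gamma_0$, which is a uniformly proper solution to CSF on $[0,T']$ for all $T'<T$. If $T<\infty$, then $\gamma(\R,t)$ leaves every compact set as $t\nearrow T$.
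\item[(b)] Suppose that $M$ allows blooming at infinity. Then there is a proper curve from which no uniformly proper solution to CSF starts, on any time interval.
\end{enumerate}
\end{thm}

Part (a) is a version of Grayson's theorem for non-compact curves. The surface may have infinite topology and curvature unbounded in both directions.

To apply the theorem one needs a test for blooming. Ilmanen's theory of weak flows on manifolds \cite{Ilm92,Ilm94} uses a lower curvature bound for this purpose. We show that no curvature bound is needed. The result holds in every dimension, with blooming understood as in definition \ref{def weak} below. Recall that $M$ is \emph{parabolic} if every compact set has zero capacity.

\begin{thm}\label{volume}
Let $M^n$ be complete, connected and non-compact, and let $V(r)$ be the volume of the ball of radius $r$ about a fixed point. If $M$ is parabolic, or if
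\begin{equation}\label{grig}
\int^\infty\frac{r\,dr}{\log(2+V(r))}=\infty,
\end{equation}
then $M$ does not allow blooming at infinity.
\end{thm}

Condition \eqref{grig} is Grigor'yan's test for stochastic completeness \cite[Theorem 9.1]{Gri}, which supports the analogy with the heat equation drawn in \cite{Pea}. It is sharp. Indeed, suppose that $\phi$ in example \ref{ex} is eventually convex and increasing, with $\int^\infty r\,dr/\phi<\infty$. Then $\log V\le\phi+C$ and $\phi'\ge\phi/2r$ for large $r$, so the metric allows blooming.

\begin{cor}
The conclusion of theorem \ref{main}(a) holds on every complete surface with $V(r)\le Ce^{Cr^2}$, and for every complete metric conformal to the flat plane.
\end{cor}

Peachey conjectured that blooming is the only obstruction to \emph{uniqueness} on rotationally symmetric planes of non-positive curvature. We do not address that conjecture, but we show that it has no analogue in the generality of theorem \ref{main}.

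\begin{thm}\label{convex}
Let $M\subset\R^3$ be the graph of
\[
F(x,y)=\sqrt{1+x^2}+\sqrt{y^2+e^{-2x}} .
\]
Then $M$ is complete, has positive curvature, and does not allow blooming at infinity. Nevertheless, a non-static uniformly proper solution to CSF starts from the geodesic $\{y=0\}$.
\end{thm}

\subsection{Outline of the paper}

In section \ref{s2} we show that blooming is equivalent to the existence of a weak set flow which starts from the empty set. This gives a way to prove estimates: show that the set where the estimate fails is a weak set flow, and conclude that it is empty.

In section \ref{s3} we use this three times to prove theorem \ref{main}(a). We apply it to the set where the length of approximate solutions blows up, to the set where their limit has higher multiplicity, and to the extra components of the limit. The first step is a parabolic version of White's theorem on area blow-up sets \cite{Wh16}. The second uses a sheeting lemma of a familiar kind (compare \cite{CSSZ}), and the idea of following the gap between two sheets across scales (compare \cite{Wh00}).

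Section \ref{s4} proves theorem \ref{main}(b) by making the spiral of example \ref{ex} rigorous on any surface that allows blooming. Sections \ref{s5} and \ref{s6} prove theorems \ref{volume} and \ref{convex}. The appendix states the results that we quote.

\subsection{Notation}

The manifold $M^n$ is always complete, connected and non-compact, and $n=2$ except in sections \ref{s21}, \ref{s31} and \ref{s5}. The time slices of $Z\subset M\times[0,\infty)$ are written $Z_t$. The \emph{track} of a flow $\Gamma_t$ is $\bigcup_t\Gamma_t\times\{t\}$. A smooth embedded flow, defined for $t$ in a closed interval $I$, is \emph{proper in} an open set $U$ if its track is a properly embedded submanifold of $U\times I$, with boundary only at the ends of $I$. Its slices may be disconnected or empty.

For a hyperplane $P\subset T_xM$, let $\nabla^P$ be the projection of the spatial gradient onto $P$, and set
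\[
\LL_P\varphi:=\partial_t\varphi-\tr_P\nabla^2\varphi .
\]
Along a mean curvature flow with tangent planes $P$, differentiating in time along normal trajectories, we have
\begin{equation}\label{evo}
\Big(\frac{d}{dt}-\Delta_{\Gamma_t}\Big)\varphi=\LL_P\varphi,
\qquad
\frac{d}{dt}\int_{\Gamma_t}\eta\le\int_{\Gamma_t}\LL_P\eta ,
\end{equation}
the latter for $C^2$ functions $\eta\ge0$ of compact support. Suppose that a smooth function $\psi$ vanishes on the track of a closed flow, with $\nabla\psi\neq0$ there. Then $\LL_P\psi=0$ on the track when $P$ is tangent. Hence, near the track and on compact time intervals,
\begin{equation}\label{defining}
|\LL_P\psi|\le C\big(|\psi|+|\nabla^P\psi|\big)\quad\text{for all }P .
\end{equation}

\section{Blooming at infinity}\label{s2}

\subsection{Weak set flows}\label{s21}

We use the test function form of Ilmanen's weak set flows; see \cite{Ilm94,AS,HW}.

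\begin{defn}\label{def weak}
A closed set $Z\subset M\times[0,\infty)$ is a \emph{weak set flow} if the following holds. Whenever $\varphi$ is $C^2$ and $\varphi|_Z$ has a local maximum at a point $X$ of positive time, we have $\LL_P\varphi(X)\ge0$ for some hyperplane $P$. A \emph{bloom} is a non-empty weak set flow with $Z_0=\emptyset$. For $n\ge3$, we say that $M$ allows blooming at infinity if it carries a bloom.
\end{defn}

By \eqref{evo}, the track of a proper flow is a weak set flow. The next lemma is standard.

\begin{lem}\label{basic}
Let $Z$ be a weak set flow.
\begin{enumerate}
\item[(i)] If the restriction of $\varphi$ to $Z\cap\{t\le t_0\}$ has a local maximum at $X=(x_0,t_0)$, $t_0>0$, then $\LL_P\varphi(X)\ge0$ for some $P\perp\nabla\varphi(X)$. In particular $Z\cap\{t\le t_0\}$ is a weak set flow, and each point of $Z$ of positive time is a limit of earlier points of $Z$.
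\item[(ii)] For each compact $K$ there is $\delta>0$, independent of $Z$, such that if $Z_s$ misses the $1$-neighbourhood of $K$, then $Z_t$ misses $K$ for $s\le t\le s+\delta$.
\item[(iii)] The set of accumulation points of a sequence of weak set flows is a weak set flow.
\item[(iv)] If a smooth closed embedded flow $c_t$ has $c_0\cap Z_s=\emptyset$, then $c_t\cap Z_{s+t}=\emptyset$ for as long as $c_t$ exists.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Subtract $d(x,x_0)^4+(t-t_0)^2$ to make the maximum strict. Then $\varphi-k(t-t_0)_+^3$ has local maxima on $Z$ converging to $X$ as $k\to\infty$, so $\LL_P\varphi(X)\ge0$ for some $P$. Applying this to $e^{\Lambda\varphi}$ gives a hyperplane with $\LL_P\varphi\ge\Lambda|\nabla^P\varphi|^2$. Let $\Lambda\to\infty$. For the last claim take $\varphi=-t$.

(ii) For $p\in K$ and $r$ small depending on $K$, the function
\begin{equation}\label{ball}
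\varphi=r^2-d(p,\cdot)^2-4n(t-s)
\end{equation}
has $\LL_P\varphi<0$ on $B(p,2r)$ for all $P$. It therefore has no non-negative maximum on $Z\cap\{t\ge s\}$.

(iii) A strict local maximum on the accumulation set is a limit of local maxima along a subsequence.

(iv) Take $s=0$, and let $d$ be the distance to $c_t$. Let $\lambda$ exceed the constant in \eqref{defining} for the (locally defined) signed distance. For small $\epsilon>0$, consider the first time that $Z$ meets $\{e^{\lambda t}d\le\epsilon\}$. By (i), equality holds at the point of contact, and $-e^{\lambda t}d$ has a maximum there as in (i). But $\LL_P(-e^{\lambda t}d)<0$ for $P\perp\nabla d$, a contradiction.
\end{proof}

The \emph{arrival time} of a bloom is the lower semicontinuous function
\[
\tau(x):=\inf\{t:x\in Z_t\}\in(0,\infty].
\]
The closed set $\{t\ge\tau(x)\}$ is a union of time translates of $Z$, so it is also a bloom. Lemma \ref{basic} then gives two properties.
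\begin{enumerate}
\item[(A)] If $\psi$ is $C^2$ and $\tau-\psi$ has a finite local minimum at $y$, then $\tr_P\nabla^2\psi(y)\le-1$ for some $P\perp\nabla\psi(y)$. In particular, $\tau$ has no finite local minimum.
\item[(B)] Every closed embedded flow satisfies $\min_{c_t}\tau\ge t+\min_{c_0}\tau$.
\end{enumerate}

\subsection{Equivalent formulations on surfaces}

Closed curves can escape to infinity in finite time through some ends while arriving from infinity through others. The next proof has to allow for this.

\begin{prop}\label{equiv}
For a surface $M$ the following are equivalent.
\begin{enumerate}
\item $M$ allows blooming at infinity.
\item $M$ carries a bloom.
\item There are domains $E^j$ with $\overline{E^{j+1}}\subset E^j$, leaving every compact set and each bounded by a single smooth closed curve $c^j$, such that the tracks of the flows $c^j_t$ have accumulation points at arbitrarily small positive times.
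\end{enumerate}
\end{prop}

\begin{proof}
The implication $3\Rightarrow1$ is clear. For $1\Rightarrow2$, stop each flow when it meets $K$, and apply lemma \ref{basic}(ii) and (iii).

For $2\Rightarrow3$, fix a point $(z,T)$ of a bloom $Z$ and let $B=\overline{B(z,1)}$. Call a compact connected smooth domain $\Omega$ \emph{admissible} if $B$ lies in its interior and each component of $M\setminus\Omega$ is unbounded with connected boundary. Such domains exhaust $M$: fill in the bounded complementary components, and join the boundary curves of each remaining component by thin strips.

A boundary curve $c$ of $\Omega$ bounds a component $E$ of $M\setminus\Omega$. Let $E_t$ be the corresponding side of $c_t$. Call $c$ \emph{fast} if $c_t$ meets $B$ by time $T$, and \emph{slow} otherwise. We note that
\begin{equation}\label{survive}
\text{a slow curve whose flow keeps meeting a fixed compact set exists on }[0,T].
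\end{equation}
Indeed, its length decreases, so it stays in a compact set. It cannot shrink to a point, because one side is unbounded and the other contains $B$. So theorem \ref{grayson} applies.

\emph{Step 1: every admissible $\Omega$ has a fast boundary curve.} Suppose that all are slow. Let $W$ be the complement of the union of the sets $E_T$, taken over those boundary curves whose flow exists on $[0,T]$. Then $z\in W$, and $\tau>T$ on $\partial W$ by (B). Hence $Z\cap(W\times[0,T])$ is open and closed in $Z\cap\{t\le T\}$, and is a bloom. Let $\tau'$ be its arrival time, and let $y$ minimise $\tau'$ on $\Omega$. Then $\tau'(y)\le T$, so $y\in W$.

By (B), we have $\tau'>\tau'(y)$ on every curve $c_t$ with $t>0$. For small $t>0$ these curves bound a compact domain, on all of which $\tau'>\tau'(y)$ by (A). So $y\in E_t$ for one of the curves. As $c_t$ never passes through $y$, it continues to separate $y$ from $z$, and so meets a fixed path between them. By \eqref{survive} it exists on $[0,T]$. Then $y\in E_T$, contradicting $y\in W$.

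\emph{Step 2: nesting.} Take an exhaustion by admissible domains $\Omega_j\Subset\operatorname{int}\Omega_{j+1}$. Let $c\subset\partial\Omega_{j+1}$ be fast, and let $c'\subset\partial\Omega_j$ be the curve separating it from $B$. If $c'$ were slow, then by avoidance and \eqref{survive} it would still separate $c_t$ from $B$ at the time when $c_t$ reaches $B$. So $c'$ is fast. K\"onig's lemma now gives fast curves $c^j\subset\partial\Omega_j$ bounding nested domains $E^j$.

\emph{Step 3: shifting time.} Stop each $c^j_t$ when it first meets $B$. The accumulation set of these tracks is a bloom. Let $t_*$ be the infimum of time on it. By lemma \ref{basic}(i), it has no point with $t\le t_*$. Hence for large $j$ the flow $c^j_t$ exists beyond $t_*$, and it avoids any given compact set up to time $t_*$. The domains $E^j_{t_*}$ have the required properties.
\end{proof}

\section{Constructing a solution}\label{s3}

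Throughout this section we assume that $M$ carries no bloom.

\subsection{Local area bounds}\label{s31}

\begin{thm}[Local area bounds]\label{area}
Let $K\subset M^n$ be compact and $T>0$. There are an open set $U$ with $K\subset U\Subset M$ and a constant $C$ with the following property. Every mean curvature flow of hypersurfaces which is proper in $U$ on $[0,t]$, with $t\le T$, satisfies
\[
|\Gamma_t\cap K|\le C\,|\Gamma_0\cap U| .
\]
\end{thm}

\begin{proof}
If not, there are flows $\Gamma^k_t$, $0\le t\le t_k\le T$, in sets $U_k$ exhausting $M$, and constant multiples $\mu^k_t$ of their area measures, with
\[
\mu^k_0(U_k)\le1,\qquad \mu^k_{t_k}(K)\to\infty .
\]
Set $\mu_t^k=0$ for $t>t_k$. Using $\eta=\varphi_+^3$ in \eqref{evo}, with $\varphi$ from \eqref{ball}, gives
\begin{equation}\label{short}
\mu^k_t(B(p,r/2))\le C\mu^k_s(B(p,r)),\qquad 0\le t-s\le r^2/8n,
\end{equation}
for small $r$, locally uniformly in $p$.

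Let $Z$ be the closed set of points of $M\times[0,\infty)$ such that, on every neighbourhood, the measures $d\mu^k_t\,dt$ have unbounded mass. By \eqref{short} with $s=0$ we have $Z_0=\emptyset$, and $t_k$ is bounded away from zero. Averaging \eqref{short} over $s$ shows that $Z\neq\emptyset$. It remains to prove that $Z$ is a weak set flow.

If it is not, there are $X\in Z$ of positive time, a compact neighbourhood $Q\subset\{t>0\}$ of $X$, a constant $c>0$ and a function $\varphi$ such that
\[
\varphi(X)=0,\qquad \varphi<0\text{ on }Z\cap Q\setminus\{X\},\qquad \LL_P\varphi\le-c\text{ on }Q\text{ for all }P .
\]
Let $\chi$ be a cut-off function supported in $Q$ and equal to one on an open neighbourhood $Q'$ of $X$. Choose $\epsilon>0$ with $Z\cap Q\cap\{\varphi\ge-\epsilon\}\subset Q'$, and set $\eta=\chi\,(\varphi+\epsilon)_+^3$. On $Q'$ we have $\LL_P\eta\le-3c(\varphi+\epsilon)_+^2$. Integrating \eqref{evo} in time gives
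\[
3c\iint_{Q'}(\varphi+\epsilon)_+^2\,d\mu^k_t\,dt\le C\iint_{\operatorname{spt}\eta\setminus Q'}d\mu^k_t\,dt .
\]
The last integral is over a compact set disjoint from $Z$, so it is bounded in $k$. This contradicts $X\in Z$.
\end{proof}

\subsection{Sheeting}

We return to surfaces. Our aim is the following compactness theorem.

\begin{thm}[Compactness]\label{compact}
Let $U_k$ be open sets exhausting $M$. Let $\Gamma^k_t$, $t\ge0$, be solutions to CSF which are proper in $U_k$ and have no closed component at any time. Suppose that $\Gamma^k_0$ converges locally smoothly, with multiplicity one, to a proper curve $\Gamma_0$. Then a subsequence converges locally smoothly on $M\times[0,\infty)$, with multiplicity one, to the track of a solution as in theorem \ref{main}(a).
\end{thm}

By theorem \ref{area}, the length measures $\mu^k_t$ are locally bounded, uniformly in $k$. By theorem \ref{brakke} we may assume that $\mu^k_t\to\mu_t$ for all $t$. Let $\Theta$ be the Gaussian density of the limit. The main task is to show that $\Theta\le1$.

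Say that plane curves converge to the $x$-axis \emph{with $m$ sheets} if, in each square $[-A,A]^2$, they eventually consist of $m$ graphs over $[-A,A]$ which tend to zero in $C^1$.

\begin{lem}\label{graphs}
Let $\Sigma^i_t$, $t\in[t_1,t_2]$, be proper flows in domains exhausting $\R^2$, for metrics converging locally smoothly to the Euclidean metric. Suppose that $\Sigma^i_{t_1}$ converges to the $x$-axis with $m$ sheets.
\begin{enumerate}
\item[(i)] All accumulation points of the tracks lie on the $x$-axis.
\item[(ii)] Suppose that $m=1$, or that $\Sigma^i_{t_2}$ also converges to the $x$-axis with $m$ sheets. Then in each square the flows eventually consist of $m$ graphs of slope at most one, for all $t\in[t_1,t_2]$. The graphs tend to zero locally smoothly for $t>t_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For fixed $a\in\R^2$ and $R>0$, the function $R^2-|\cdot-a|^2-3(t-t_1)$ eventually has $\LL_P<0$ near $\overline{B(a,R)}$ for all $P$. If this disc misses the axis, the flows eventually avoid the set where the function is non-negative. Take arbitrarily large discs.

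(ii) Suppose that along a subsequence there is a point in the square, at a time in $(t_1,t_2)$, where the slope exceeds one in absolute value. Take the geodesic segment of length $2$ centred at this point and tangent to the curve. By (i), for large $i$ its endpoints never lie on the flow. It meets $\Sigma^i_{t_1}$ exactly $m$ times. It meets $\Sigma^i_{t_2}$ at least $m$ times, by hypothesis or, if $m=1$, by parity. The tangency then contradicts theorem \ref{sturm}.

So the slope is at most one, and the curves are graphs whose number is constant in time. Interior parabolic estimates \cite{LSU} give smooth convergence.
\end{proof}

For $X=(p,t_0)$, \emph{rescaling by $r$} means taking normal coordinates at $p$, dividing lengths by $r$, and using the time variable $(t-t_0)/r^2$.

\begin{lem}[Sheeting]\label{sheet}
Let $X=(p,t_0)$ with $t_0>0$ and $\Theta(X)>0$. Then $m=\Theta(X)$ is an integer. Given $\epsilon>0$, the following holds for all small $r$. After rescaling by $r$ and a rotation, the measures $\mu_t$ on $(-30,30)^2$, for $t\in[-2,-1/8]$, are the sum of the length measures of $m$ graphical solutions $u_1\le\dots\le u_m$ to CSF, each of $C^3$ norm at most $\epsilon$.
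\end{lem}

\begin{proof}
Let $r_i\to0$, let $k_i\to\infty$ sufficiently fast, and let $\Sigma^i_t$ be $\Gamma^{k_i}$ rescaled by $r_i$. Write $\xi$ for the position vector in $\R^2$. By \eqref{mono}, the $\Sigma^i_t$ have bounded length ratios, and their Gaussian integrals tend to $\Theta(X)$ for each $t<0$. Moreover, along a subsequence and for almost every $t<0$,
\[
\vec\kappa+\frac{\xi^\perp}{2|t|}\to0\quad\text{in }L^2_{\rm loc}(\Sigma^i_t).
\]

Fix such a time $t$. Take any bounded sequence of points on the curves, and parameterise by arc length from these points. There are no closed components, so the parameterisations are injective on intervals exhausting $\R$. As the curvature is locally bounded in $L^2$, they subconverge in $C^1_{\rm loc}$ to a complete solution of $\vec\kappa=-\xi^\perp/2|t|$. By the length bound, the limit spends finite arc length in each ball, so it is unbounded.

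Along any solution of this equation, $\kappa e^{-|\xi|^2/4|t|}$ is constant and $|\kappa|\le|\xi|/2|t|$. An unbounded solution is therefore a line through the origin. Two different lines cannot occur along the same subsequence, because they cross transversally and the curves are embedded. So a subsequence of $\Sigma^i_t$ converges to a single line with finitely many sheets. The Gaussian integral shows that there are $\Theta(X)$ sheets.

Apply this at times $t_1<-2$ and $t_2\in(-1/8,0)$. The two lines agree by lemma \ref{graphs}(i), and lemma \ref{graphs}(ii) gives smooth convergence in between. The sequences were arbitrary. Hence, for each small $r$ and all large $k$, the rescaled flow $\Gamma^k$ consists of $m$ graphs with small $C^4$ norm. Now let $k\to\infty$.
\end{proof}

\subsection{Multiplicity one}

\begin{lem}\label{growth}
Let $w\ge0$ satisfy $w_t\ge aw_{xx}+bw_x+cw$ on $[-20,20]\times[-1,-1/4]$, where $|a-1|,|b|,|c|\le1/100$. Then
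\[
\min_{|x|\le11}w(x,-1/4)\ge\tfrac23\min_{|x|\le20}w(x,-1).
\]
\end{lem}

\begin{proof}
Compare with a multiple of $e^{-(t+1)/100}\big(1-(x^2+4(t+1))/400\big)$, which is a subsolution wherever it is non-negative.
\end{proof}

\begin{prop}\label{mult}
We have $\Theta\le1$ on $M\times(0,\infty)$. Moreover, each point of $M\times\{0\}$ has a neighbourhood in which, for large $k$, the flows $\Gamma^k$ are empty or are single graphs with uniform bounds on all derivatives.
\end{prop}

\begin{proof}
Near $(p,0)$ with $p\notin\Gamma_0$, the flows are empty by the barrier \eqref{ball}. If $p\in\Gamma_0$, rescale by a small $r$ and apply lemma \ref{graphs} with $m=1$. This gives single graphs of bounded slope on a fixed neighbourhood. Local parabolic estimates up to the initial time \cite{LSU} then prove the second claim.

Consequently $Z:=\{\Theta\ge2\}$ is closed in $M\times[0,\infty)$, and $Z_0=\emptyset$. Since $\Theta$ is integer valued, it suffices to show that $Z$ is a weak set flow. Fix $X=(p,t_0)\in Z$ and apply lemma \ref{sheet} with $\epsilon$ small.

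\emph{Step 1: the sheets coincide.} Let $\sigma(r)$ be the distance in $M$ between the parts of the two outermost sheets which lie in $\overline{B(p,21r)}$ at time $t_0-r^2$. At time $t_0-r^2/4$ and in $\overline{B(p,21r/2)}$, the scales $r$ and $r/2$ give the same unordered pair of outermost sheets, because their axes are almost parallel.

For small $\epsilon$ and $r$, the difference $u_m-u_1$ solves a linear equation as in lemma \ref{growth}. Also, the vertical gap and the distance to the other sheet differ by a factor close to one. Therefore
\begin{equation}\label{iterate}
\sigma(r/2)\ge\tfrac35\,\sigma(r)\quad\text{for all small }r .
\end{equation}
On the other hand, $\sigma(r)\le Cr$. Since $3/5>1/2$, iterating \eqref{iterate} forces $\sigma(r)=0$ for all small $r$.

Thus $u_1$ and $u_m$ touch at rescaled time $-1/4$. By the strong maximum principle they agree for $t\in[-2,-1/4]$. There is then a single sheet of multiplicity $m\ge2$, which lies in $Z$ for $t\in(-2,-1/4]$.

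\emph{Step 2: testing.} Suppose that $\varphi|_Z$ has a local maximum $\varphi(X)=0$, and that $\LL_P\varphi(X)<0$ for all $P$. By step 1 and \eqref{evo}, for small $r$ the function $-\varphi$ is a non-negative strict supersolution of the heat equation on the sheet. It is therefore positive there.

Now let $\sigma(r)>0$ be the minimum of $-\varphi$ on the sheet in $\overline{B(p,21r)}$ at time $t_0-r^2$. In the graph coordinate, $-\varphi$ satisfies the hypothesis of lemma \ref{growth}, so \eqref{iterate} holds again. Since $\varphi$ is Lipschitz, $\sigma(r)\le Cr$. As before $\sigma(r)=0$, a contradiction.
\end{proof}

\subsection{Proof of theorem \ref{main}(a)}

\begin{proof}[Proof of theorem \ref{compact}]
By proposition \ref{mult} and theorem \ref{brakke}, the flows converge locally smoothly, with multiplicity one, to a flow $\Gamma_t$ which is proper in $M$ for $t\ge0$. Let $\MM$ be its track. No $\Gamma_t$ has a closed component, because no $\Gamma^k_t$ has one. We must show that the curve neither splits nor acquires new components through infinity.

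Consider the trajectories of the vector field $\partial_t+\vec\kappa$ on $\MM$. We claim that all those starting on one component of a slice have the same forward lifespan. Let $J$ be a compact arc in the slice, and let $T_J$ be the first time at which a trajectory from $J$ ceases to exist. Before $T_J$, the length of the image of $J$ does not increase. If some trajectory from $J$ continued beyond $T_J$, then by completeness all of them would remain in a compact subset of $\MM$, and so all would continue. This proves the claim. It also shows that points of one component stay in one component.

Let $p(t)$, $0\le t<T$, be a maximal trajectory starting on $\Gamma_0$. Let $\mathcal C\subset\MM$ be the union, over $t<T$, of the components of $\Gamma_t$ containing $p(t)$. By the claim, $\mathcal C$ is invariant under the forward flow. So in any flow box $I\times J\subset\MM$, with $I$ an arc and $J$ a time interval, the set $\MM\setminus\mathcal C$ has the form $I\times J'$ for an initial segment $J'$ of $J$.

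Let $Z$ be the closure of $\MM\setminus\mathcal C$. The description in flow boxes shows that $Z_0=\emptyset$, and that with each of its points $Z$ contains all nearby points of $\MM$ that are not later in time. By \eqref{evo}, $Z$ is a weak set flow, and so it is empty.

Thus $\Gamma_t$ is a proper curve for $t<T$, and is empty for $t\ge T$. Parameterise it by signed arc length from $p(t)$, with the orientation continuous in $t$. This gives a bijective local diffeomorphism $\R\times[0,T)\to\MM$. Since $\MM$ is closed in $M\times[0,\infty)$, the parameterisation is uniformly proper on $[0,T']$ for each $T'<T$. If $T<\infty$, closedness and $\Gamma_T=\emptyset$ show that $\Gamma_t$ leaves every compact set. A fixed reparameterisation of $\R$ gives any prescribed parameterisation of $\Gamma_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(a)]
By proposition \ref{equiv}, $M$ carries no bloom. Exhaust $M$ by compact smooth domains $\Omega_k\ni\gamma_0(0)$ whose boundaries are transverse to $\gamma_0$. Let $\alpha_k$ be the component of $\gamma_0(\R)\cap\Omega_k$ containing $\gamma_0(0)$. Choose a thin closed collar of $\partial\Omega_k$ in which $\alpha_k$ is a product. Change the metric inside the collar so that it is a product near the boundary. Let $U_k$ be the complement of the collar in $\Omega_k$.

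The double of $\alpha_k$ is an embedded closed curve in the double of $\Omega_k$. Flow it by theorem \ref{grayson}. The flow is invariant under the reflection, so it always meets $\partial\Omega_k$, and if it shrinks to a point then that point lies on $\partial\Omega_k$. Its restriction to $U_k$, taken to be empty after extinction, is therefore proper in $U_k$ for all time and has no closed component. As $\gamma_0$ is proper, $\alpha_k$ eventually agrees with $\gamma_0(\R)$ on any compact set. Apply theorem \ref{compact}.
\end{proof}

\section{A curve that cannot be flowed}\label{s4}

\subsection{Spirals do not unwind quickly}

The estimate in the next lemma does not depend on the rest of the solution.

\begin{lem}\label{spiral}
Let $c_t$, $t\in[0,S]$, be a flow of embedded closed curves which separate $M$. Let $q\in c_S$ and $0<\epsilon<1/2$. There are closed annular neighbourhoods $A_t$ of $c_t$, within distance $\epsilon$ of $c_t$, and a smooth embedded arc $\alpha$ crossing $A_0$, with the following property. If a uniformly proper solution $\gamma$, defined beyond time $S$, satisfies
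\begin{itemize}
\item $\gamma(\cdot,0)$ is a proper curve with $\gamma([0,\infty),0)\cap A_0=\alpha$,
\item $\gamma(0,t)\notin A_t$ for all $t\in[0,S]$,
\end{itemize}
then $\gamma(\cdot,S)$ has length at least $1/\epsilon$ in $B(q,1)$.
\end{lem}

\begin{proof}
Flow two curves $c^\pm$ which are parallel and close to $c_0$, one on each side. By continuous dependence and avoidance, they remain small normal graphs on either side of $c_t$ for $t\le S$. Let $A_t$ be the annulus between them. Choose coordinates $(\theta,y)\in\R/\mathbb Z\times[-1,1]$ on $A_t$, smooth in $t$, with $c_t=\{y=0\}$ and $\theta$ constant on normal segments. Let $\alpha=\{\theta=\Lambda y\}$, where $\Lambda$ is large. The set
\[
D:=\{(s,t)\in[0,\infty)\times[0,S]:\gamma(s,t)\in A_t\}
\]
is compact and misses $\{s=0\}$.

\emph{Step 1: lifting the angle.} We claim that $\R^2\setminus D$ is connected. A bounded component $G$ would lie in $(0,\infty)\times(0,S)$. It would be mapped to one side of the annuli, say beyond $c^+_t$, with $\partial G$ mapped into $c_t^+$. Let $t_1$ be the least time on $\overline G$, and let $d$ be the distance to $c^+_t$. For small $\delta$, the function $d$ is small on the image of $\overline G\cap\{t\le t_1+\delta\}$. On this set $e^{-\lambda t}d$ attains a positive maximum at a point of $G$. For large $\lambda$ this contradicts \eqref{evo} and \eqref{defining}.

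By theorem \ref{eilenberg}, $\theta\circ\gamma$ lifts to a continuous function $\tilde\theta:D\to\R$. We normalise it so that $\tilde\theta=\Lambda y$ at time zero.

\emph{Step 2: a weighted avoidance principle.} Let $\psi=y(1-y^2)$ and $h(\theta)=\sqrt{1+\theta^2}$. The zero set of $\psi$ consists of three flows, so \eqref{defining} holds on all of $A_t$. On $D\cap\{\psi\ne0\}$ consider
\[
\varphi=\log|\psi|-h(\tilde\theta)-\lambda t .
\]
At a maximum of positive time, $\nabla^P\psi/\psi=h'\,\nabla^P\theta$ is bounded. Since $|h'|,|h''|\le1$, at that point
\[
0\le\LL_P\varphi=\frac{\LL_P\psi}{\psi}+\frac{|\nabla^P\psi|^2}{\psi^2}-\LL_P\big(h(\tilde\theta)\big)-\lambda\le C-\lambda ,
\]
where $C$ depends on neither $\Lambda$ nor $\gamma$. Fix $\lambda>C$. The maximum is then attained at time zero, where $|\psi|e^{-h}\le1/\Lambda$. Therefore
\[
|y(1-y^2)|\le\Lambda^{-1}e^{\lambda S+h(\tilde\theta)}\quad\text{on }D .
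\]

\emph{Step 3: counting turns.} Given $N$, choose $\Lambda$ so large that no point of $D$ has $|\tilde\theta|\le N$ and $|y|=1/2$. For $|\theta_0|\le N$, consider the segment $\{\theta_0\}\times[-1/2,1/2]$ in the strip $\R\times[-1,1]$. The lifted curves $(\tilde\theta,y)$ never meet its endpoints, and they end only on the boundary of the strip. Their intersection number with the segment is therefore constant modulo two, and initially it is one.

So $\tilde\theta$ takes every value in $[-N,N]$ at time $S$. Fix an arc $J\subset\R/\mathbb Z$ with $A_S\cap\{\theta\in J\}\subset B(q,1)$. The length of $\gamma(\cdot,S)$ in $B(q,1)$ is at least $2N|J|/\sup|\nabla\theta|$. Take $N$ to be a large integer.
\end{proof}

\subsection{Proof of theorem \ref{main}(b)}

Take $c^j$ and $E^j$ from proposition \ref{equiv}, and let $Z$ be the accumulation set of the tracks. It is closed, $Z_0=\emptyset$, and it contains points $(z_i,s_i)$ with $s_i\searrow0$.

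Let $i(l)$ be a sequence in which every positive integer occurs infinitely often. Pass to a subsequence of the curves, relabelled $c^l$, such that the track of $c^l$ contains a point $(q_l,S_l)$ within distance $1/l$ of $(z_{i(l)},s_{i(l)})$, with $S_l>0$. Apply lemma \ref{spiral} to $c^l$, $q_l$ and $S_l$, with $\epsilon_l<1/l$ so small that the annuli $A^l_0$ are disjoint. This gives arcs $\alpha^l$.

The region between two consecutive annuli is connected, so we can join $\alpha^l$ to $\alpha^{l+1}$ inside it. We obtain a smooth embedded ray which starts outside all the annuli and meets each $A^l_0$ exactly in $\alpha^l$. It is proper because the $E^l$ leave every compact set. Returning to infinity along a nearby parallel ray extends it to a proper curve $\gamma_0$, with the first ray equal to $\gamma_0([0,\infty))$.

Suppose that $\gamma$ is a uniformly proper solution on $[0,T]$ starting from $\gamma_0$. Since $(\gamma_0(0),0)\notin Z$, we can fix $i$ so large that $2s_i<T$ and the path $\{(\gamma(0,t),t):t\le2s_i\}$ misses $Z$. For large $l$ with $i(l)=i$, it follows that $\gamma(0,t)\notin A^l_t$ for $t\le S_l$. By lemma \ref{spiral}, $\gamma(\cdot,S_l)$ has length at least $l$ in $B(z_i,2)$.

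Along these $l$ we have $S_l\to s_i\in(0,T)$. But $\gamma$ is smooth and uniformly proper near time $s_i$, so its length in $B(z_i,2)$ is bounded there. This is a contradiction.\qed

\section{Volume growth and parabolicity}\label{s5}

Suppose that $M^n$ carries a bloom with arrival time $\tau$. Fix $z$ with $\tau(z)<\infty$ and set $T=\tau(z)+1$.

\subsection{An integral inequality}

We convert property (A) into an integral inequality. The use of an inf-convolution with exponent larger than two, to deal with points of small gradient, is due to Julin and Juutinen \cite{JJ}.

\begin{lem}\label{integral}
Let $U\Subset M$ be an open set containing $z$, and let $\sigma\in(0,1)$. There is a Lipschitz function $v:U\to[0,T]$ with $v(z)\ge1$ and the following property. Let $\eta\ge0$ be Lipschitz, compactly supported in $U$, and zero on $\{v=0\}$. If $\nabla\eta=a\nabla v+Y$ almost everywhere, with $a\ge0$ and $Y$ bounded and measurable, then
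\begin{equation}\label{key}
\int\max\big\{a|\nabla v|,\sqrt{2a\eta}\big\}\le\int\big(|Y|+\sigma\eta\big).
\end{equation}
\end{lem}

\begin{proof}
For small $\delta>0$ let $v=T-w$, where
\[
w(x)=\min_{y\in M}\Big(\min\{\tau(y),T\}+\frac{d(x,y)^4}{\delta}\Big).
\]
Then $0\le w\le T$ and $w(z)\le\tau(z)$. A minimiser $y$ satisfies $\ell:=d(x,y)\le(\delta T)^{1/4}$. So for small $\delta$ the function $w$ is semiconcave near $\overline U$, and it has a second order expansion almost everywhere.

Let $x\in U$ be such a point with $w(x)<T$, and put $p=|\nabla w(x)|$. As $\tau(y)+d(\cdot,y)^4/\delta$ touches $w$ from above at $x$, we have
\[
p=4\ell^3/\delta,\qquad \nabla^2w(x)\le C_\delta\,p^{2/3}g .
\]
Let $\Pi:T_yM\to T_xM$ be parallel transport along the minimising geodesic. The second variation formula gives $d(\exp_y\xi,\exp_x\Pi\xi)^4\le\ell^4(1+C|\xi|^2)$ for small $\xi$, with $C$ depending only on $U$. Hence
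\[
\tau(\exp_y\xi)\ge w(\exp_x\Pi\xi)-\frac{\ell^4}{\delta}\big(1+C|\xi|^2\big),
\]
with equality at $\xi=0$. Apply (A), and note that $\ell^4/\delta=\ell p/4$. If $\delta$ is small, we obtain $P\perp\nabla w(x)$ with
\[
\tr_P\nabla^2w(x)\le-1+\sigma p .
\]

Fix such a $\delta$. Let $W=\sqrt{\epsilon^2+p^2}$, and let $\nu$ be a unit normal to $P$. Then
\[
W\dv\frac{\nabla w}{W}=\tr_P\nabla^2w+\frac{\epsilon^2}{W^2}\nabla^2w(\nu,\nu)\le-1+\sigma p+C_\delta\epsilon^{2/3}.
\]
For small $\epsilon$, this gives $\dv(\nabla w/W)\le\sigma-1/(2W)$ almost everywhere on $\{v>0\}$.

The distributional divergence is at most the pointwise one. Indeed, after mollifying $w$ in a chart, the divergences converge almost everywhere, and they are uniformly bounded above by semiconcavity and ellipticity, so Fatou's lemma applies. Testing with $\eta$ now gives
\[
\int\frac{ap^2+\eta/2}{W}\le\int\big(|Y|+\sigma\eta\big).
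\]
Let $\epsilon\to0$ and use $ap+\eta/(2p)\ge\sqrt{2a\eta}$.
\end{proof}

\subsection{Proof of theorem \ref{volume}}

\emph{A lower bound.} Let $U\supset B(z,1)$. Take $\eta=\zeta v^q$ in \eqref{key}, where $q\ge1$ and $\zeta\ge0$ is a cut-off function in $B(z,1)$. This gives
\[
\int\zeta|\nabla v^q|\le\int(|\nabla\zeta|+\zeta)v^q .
\]
Moser iteration with the $L^1$ Sobolev inequality on $B(z,1)$ yields $v(z)\le C\int_{B(z,1)}v$. Since $v(z)\ge1$ and $v\le T$, we get
\begin{equation}\label{lower}
\int_{B(z,1)}\sqrt v\ge c_0>0,
\end{equation}
with $c_0$ independent of $U$ and $\sigma$. We show that each hypothesis of the theorem contradicts this.

\emph{The parabolic case.} Take $\eta=\zeta^2v$, with $a=\zeta^2$ and $Y=2\zeta v\nabla\zeta$. As $|Y|\le\zeta^2\sqrt v+T^{3/2}|\nabla\zeta|^2$, we have
\[
(\sqrt2-1)\int\zeta^2\sqrt v\le T^{3/2}\int|\nabla\zeta|^2+\sigma T\int\zeta^2 .
\]
Choose a compactly supported $\zeta$ which equals one on $B(z,1)$ and has small Dirichlet energy. Then choose $U\supset\operatorname{spt}\zeta$ and $\sigma$ small. This contradicts \eqref{lower}.

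\emph{The case of volume growth.} We adapt Grigor'yan's iteration over annuli \cite{Gri}; for related maximum principles for quasilinear operators, see \cite{BMPR}. Condition \eqref{grig} does not depend on the base point, so let $r=d(z,\cdot)$. For large $R$ set
\[
R_k=4^kR,\qquad \lambda_k=\frac{\log(2+V(4R_k))}{R_k},\qquad s_0=0,\qquad s_{k+1}=s_k+\frac{R_k}{\lambda_k}.
\]
By \eqref{grig}, $s_k\to\infty$. Fix $m$ with $s_{m+1}>T$, and take $U=B(z,5R_m)$. Let $\chi_k$ equal one for $r\le3R_k$, vanish for $r\ge4R_k$, and be linear in $r$ in between. Define
\[
\rho_k=R_k+\lambda_k(v-s_k),\qquad \Phi_k=\chi_k\,e^{-\lambda_k(r-\rho_k)_+},\qquad \Phi=\max_{0\le k\le m}\Phi_k .
\]
Then $0\le\Phi\le1$, and $\Phi=1$ on $B(z,R)$.

At a point where $\Phi>0$, let $k$ be the largest index with $\Phi=\Phi_k$. We claim that $v\le s_{k+1}$ there. Otherwise $k<m$ and $\rho_{k+1}\ge4R_k\ge r$, so $\Phi_{k+1}=1$, contrary to the choice of $k$. Hence $\rho_k\le2R_k$.

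Take $\eta=v\Phi$. Let $\lambda=\lambda_k$ where $r>\rho_k$, and $\lambda=0$ elsewhere. Almost everywhere we have $\nabla\eta=a\nabla v+Y$, with
\[
a=(1+\lambda^2v)\Phi,\qquad |Y|\le\lambda v\Phi+\frac{T}{R_k}e^{-\lambda_kR_k}\,\mathbf 1_{B(z,4R_k)} .
\]
Since $\sqrt{2a\eta}\ge(\sqrt v+\lambda v)\Phi$, inequality \eqref{key} gives
\[
\int_{B(z,R)}\sqrt v\le\sum_{k=0}^m\frac{T}{R_k}+\sigma T\,V(4R_m)\le\frac{2T}{R}+\sigma T\,V(4R_m).
\]
Taking $R$ large and then $\sigma$ small contradicts \eqref{lower}.\qed

\section{Non-uniqueness without blooming}\label{s6}

As in \cite{Pea}, we use a barrier which arrives from infinity. Here it is driven by the instability of the geodesic, along which the curvature grows like $x^{-3}e^x$.

\begin{proof}[Proof of theorem \ref{convex}]
The second term of $F$ is convex, and its second derivative in $y$ is positive. Hence $D^2F>0$. So $M$ has positive curvature and at most quadratic area growth, and it does not allow blooming by theorem \ref{volume}. The curve $\{y=0\}$ is a geodesic by symmetry.

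Let $\Gamma^k_t$ be the solution starting from $\{y=1/k\}$ given by theorem \ref{main}(a). By theorem \ref{compact}, a subsequence converges to a uniformly proper solution $\Gamma_t$ starting from $\{y=0\}$. Define
\[
u(x,t)=e^{-x}(t-1/x)_+^3\quad\text{for }x>0,\qquad u(x,t)=0\quad\text{for }x\le0 .
\]
We show that $\Gamma^k_t\subset\{y>u(x,t)\}$ for $t\le t_0$, where $t_0>0$ is independent of $k$. Then $\Gamma_t\subset\{y\ge u\}$, so $\Gamma_t$ is not static.

\emph{Step 1: $y\ge1/k$ on $\Gamma^k_t$.} The Christoffel symbols of $M$ are $F_lF_{ij}/(1+|DF|^2)$. So for a unit vector $e$ spanning $P$,
\[
\LL_Py=\frac{F_y\,D^2F(e,e)}{1+|DF|^2}\ge0\quad\text{where }y\ge0 .
\]
Let $\beta$ be smooth and non-increasing, constant for $y\le0$, and equal to $1/k-y$ for $y\ge1/2k$. Then $\LL_P\beta(y)\le C\beta(y)$ on $\{y<1/k\}$. Fix a point $o\in\R^3$ above the graph and let $\psi=\sqrt{1+|\cdot-o|^2}$. This function is proper on $M$, with $|\nabla\psi|\le1$ and, by convexity, $\nabla^2\psi\le g$.

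If the flow entered $\{y<1/k\}$ by time $t_0$, then $\varphi=\log\beta(y)-\psi-\lambda t$ would attain a maximum on that part of the track, at a positive time. There $|\nabla^P\beta|/\beta\le1$, so $0\le\LL_P\varphi\le C+2-\lambda$. This is false for large $\lambda$.

\emph{Step 2: $u$ is a strict subsolution where it is positive.} A graph $y=u(x,t)$ moves by CSF when
\begin{equation}\label{graph}
u_t=\frac{u_{xx}+Q\,(F_y-u_xF_x)}{1+u_x^2+(F_x+u_xF_y)^2},\qquad Q=\frac{F_{xx}+2F_{xy}u_x+F_{yy}u_x^2}{1+|DF|^2}.
\end{equation}
Write $\omega=e^{-x}$ and $v=t-1/x$. Where $u>0$ and $t\le t_0$, we have $0<v<1$, and $x>1/t_0$ is large. There
\[
u_t=3\omega v^2,\qquad |u_x|\le4\omega v^2,\qquad u_{xx}\ge\omega(6vx^{-4}-v^2),\qquad F_y\ge v^3/2 .
\]
Moreover $|DF|$, $|F_{xx}|$ and $|F_{xy}|$ are bounded, and $F_{yy}\le1/\omega$. So the denominator in \eqref{graph} lies in $[1,C]$, and $cx^{-3}\le Q\le C$, where the lower bound comes from the first term of $F$. It therefore suffices to check that
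\[
C\omega v^2<6\omega vx^{-4}+cx^{-3}v^3 .
\]
The right side is at least $2\sqrt{6c\,\omega}\,x^{-7/2}v^2$. So the inequality holds once $e^{x/2}x^{-7/2}$ is large, and this is ensured by taking $t_0$ small.

\emph{Step 3: comparison.} The set $\{1/k\le y\le u(x,t),\ t\le t_0\}$ is compact and misses $t=0$. By step 1, if $\Gamma^k_t$ met $\{y\le u\}$ by time $t_0$, there would be a first point of contact, with $u>0$. Near that point the flow is a graph touching $u$ from above, which contradicts step 2.
\end{proof}

\appendix
\section{Quoted results}

\begin{thm}[Grayson \cite{Gra}]\label{grayson}
The CSF of an embedded closed curve in a closed surface stays smooth and embedded. It either exists for all time or shrinks to a point in finite time.
\end{thm}

The non-orientable case follows by passing to the orientable double cover. The theorem also applies to a flow which stays in a compact subset of $M$, since a neighbourhood of that subset embeds isometrically in a closed surface.

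\begin{thm}[Intersection principle \cite{An88,An91}]\label{sturm}
Let $\Gamma_t$, $t\in[t_1,t_2]$, be a solution to CSF which is proper in $U$. Take a compact embedded geodesic segment in $U$ whose endpoints never lie on $\Gamma_t$. Its number of intersections with $\Gamma_t$ is non-increasing, and is finite for $t>t_1$. It decreases strictly across any time in $(t_1,t_2)$ at which there is a tangency.
\end{thm}

The next statement collects Brakke's compactness theorem \cite[7.1]{Ilm94}, Huisken's monotonicity formula \cite{Hui} and White's local regularity theorem \cite{Wh05}, in their local Riemannian forms (see \cite[\S4]{Wh05}).

\begin{thm}\label{brakke}
Let $\Gamma^k_t$, $t\ge0$, be solutions to CSF which are proper in open sets exhausting $M$, and whose length measures $\mu^k_t$ are locally uniformly bounded. Along a subsequence, $\mu^k_t\to\mu_t$ for every $t$. For $X=(p,t_0)$ with $t_0>0$, let $\chi$ be a cut-off function in a small ball, equal to one near $p$, and define the Gaussian integrals
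\[
\Theta_k(X,r)=\int\chi\rho\,d\mu^k_{t_0-r^2},\qquad
\rho=\frac{e^{-d(p,\cdot)^2/4(t_0-t)}}{\sqrt{4\pi(t_0-t)}} .
\]
For small $r_1<r_2$, and with $C$ locally uniform in $X$ and independent of $k$,
\begin{equation}\label{mono}
\Theta_k(X,r_1)+\int_{t_0-r_2^2}^{t_0-r_1^2}\!\!\int|\vec\kappa-\nabla^\perp\log\rho|^2\chi\rho\,d\mu^k_t\,dt\le\Theta_k(X,r_2)+Cr_2 .
\end{equation}
The density $\Theta(X)=\lim_{r\to0}\lim_{k\to\infty}\Theta_k(X,r)$ exists and is upper semicontinuous. If $\Theta(X)<1$, the flows eventually miss a neighbourhood of $X$. If $\Theta(X)=1$, they converge smoothly with multiplicity one near $X$.
\end{thm}

\begin{thm}[Eilenberg \cite{Eil}]\label{eilenberg}
If $D\subset\R^2$ is compact and has connected complement, then every continuous map $D\to\R/\mathbb Z$ lifts to a continuous map $D\to\R$.
\end{thm}

\begin{thebibliography}{BMPR21}

\bibitem[AS96]{AS} L. Ambrosio and H. M. Soner, Level set approach to mean curvature flow in arbitrary codimension, \emph{J. Differential Geom.} 43 (1996).

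\bibitem[Ang88]{An88} S. Angenent, The zero set of a solution of a parabolic equation, \emph{J. Reine Angew. Math.} 390 (1988).

\bibitem[Ang91]{An91} S. Angenent, Parabolic equations for curves on surfaces II, \emph{Ann. of Math.} 133 (1991).

\bibitem[BMPR21]{BMPR} B. Bianchini, L. Mari, P. Pucci and M. Rigoli, \emph{Geometric analysis of quasilinear inequalities on complete manifolds}, Birkh\"auser, 2021.

\bibitem[CSSZ24]{CSSZ} K. Choi, D.-H. Seo, W.-B. Su and K.-W. Zhao, Uniqueness of tangent flows at infinity for finite-entropy shortening curves, preprint, 2024.

\bibitem[CZ98]{CZ} K.-S. Chou and X.-P. Zhu, Shortening complete plane curves, \emph{J. Differential Geom.} 50 (1998).

\bibitem[EH91]{EH} K. Ecker and G. Huisken, Interior estimates for hypersurfaces moving by mean curvature, \emph{Invent. Math.} 105 (1991).

\bibitem[Eil36]{Eil} S. Eilenberg, Transformations continues en circonf\'erence et la topologie du plan, \emph{Fund. Math.} 26 (1936).

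\bibitem[GH86]{GH} M. Gage and R. S. Hamilton, The heat equation shrinking convex plane curves, \emph{J. Differential Geom.} 23 (1986).

\bibitem[Gra89]{Gra} M. Grayson, Shortening embedded curves, \emph{Ann. of Math.} 129 (1989).

\bibitem[Gri99]{Gri} A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, \emph{Bull. Amer. Math. Soc.} 36 (1999).

\bibitem[HW23]{HW} O. Hershkovits and B. White, Avoidance for set-theoretic solutions of mean-curvature-type flows, \emph{Comm. Anal. Geom.} 31 (2023).

\bibitem[Hui90]{Hui} G. Huisken, Asymptotic behavior for singularities of the mean curvature flow, \emph{J. Differential Geom.} 31 (1990).

\bibitem[Ilm92]{Ilm92} T. Ilmanen, Generalized flow of sets by mean curvature on a manifold, \emph{Indiana Univ. Math. J.} 41 (1992).

\bibitem[Ilm94]{Ilm94} T. Ilmanen, Elliptic regularization and partial regularity for motion by mean curvature, \emph{Mem. Amer. Math. Soc.} 108 (1994).

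\bibitem[JJ12]{JJ} V. Julin and P. Juutinen, A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation, \emph{Comm. Partial Differential Equations} 37 (2012).

\bibitem[LSU68]{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem[Pea22]{Pea} L. Peachey, Non-uniqueness of curve shortening flow, arXiv:2205.03442.

\bibitem[Whi00]{Wh00} B. White, The size of the singular set in mean curvature flow of mean-convex sets, \emph{J. Amer. Math. Soc.} 13 (2000).

\bibitem[Whi05]{Wh05} B. White, A local regularity theorem for mean curvature flow, \emph{Ann. of Math.} 161 (2005).

\bibitem[Whi16]{Wh16} B. White, Controlling area blow-up in minimal or bounded mean curvature varieties, \emph{J. Differential Geom.} 102 (2016).

\end{thebibliography}
\end{document}
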